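\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Varo}{\mathsf{Var}}
\newcommand{\Mom}{\mathsf{Mom}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\normal}{\textsc{normal}}
\newcommand{\poisson}{\textsc{poisson}}

\title[A short proof of comparison for random psd matrices]
{A short proof of the comparison theorems for the minimum eigenvalue
of a random positive-semidefinite matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

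\begin{document}

\begin{abstract}
This paper gives an elementary proof of Tropp's two Gaussian comparison
theorems for the minimum eigenvalue of a sum of random positive-semidefinite
matrices, with the original hypotheses and constants. The original argument
uses Stahl's theorem (the BMV conjecture), Stein's method, and a sequence of
approximations. The present argument uses none of these. It rests on the sign
of the third derivative of the trace exponential, which we verify by computing
the area of a triangle. This sign gives a differential inequality that compares
a Poisson number of summands with a Gaussian matrix. Each theorem then follows
in a few lines.
\end{abstract}

\maketitle

\section{Motivation}

Tropp~\cite{Tro25} showed that the minimum eigenvalue of a sum of random
positive-semidefinite (\emph{psd}) matrices is unlikely to fall far below the
expected minimum eigenvalue of an associated Gaussian matrix. The summands need
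only two moments, and the result has applications to sample covariance matrices
and to sparse dimension reduction. The scalar version is an exercise, while the
proof for matrices is long and invokes a deep theorem. Our purpose is to give a
proof for matrices that stays close to the exercise.

\subsection{Intuition: Jumps versus diffusion}

Let $w\ge0$ be a random variable with two moments, and let $f$ be a function
with $f'''\le0$, such as $f(b)=e^{-b}$. By Taylor's theorem,
\begin{equation}\label{eq:scalar}
\E f(b+w)-f(b)\le \E[w]\,f'(b)+\tfrac12\E[w^2]\,f''(b).
\end{equation}
The left side is the rate at which the mean of $f$ changes under a process that
jumps by a copy of $w$ at unit rate. The right side is the corresponding rate
for a Brownian motion with drift $\E[w]$ and variance $\E[w^2]$ per unit time.
Thus~\eqref{eq:scalar} suggests that we should first compare a Gaussian with a
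sum that has a \emph{Poisson} number of terms. This reasoning does not use the
identity $e^{a+b}=e^ae^b$, which fails for matrices.

\subsection{Random psd matrices}

For a self-adjoint matrix $B$, put
\[
F(B):=\Tr e^{-B}.
\]
Let $S_k$ be a sum of $k$ independent and identically distributed (\emph{iid})
copies of a random psd matrix $W$, and let $c_k:=\E F(B+S_k)$. The function $F$
satisfies the analog of~\eqref{eq:scalar} in psd directions. From this we obtain
\[
\E c_N\le \E F(B+G_t)\quad\text{for } N\sim\poisson(t),
\]
where $G_t$ is a matrix Brownian motion whose drift and covariance are the first
and second moments of $W$. There are two ways to remove the Poisson variable.
\begin{itemize}
\item If $W$ is a random multiple of a fixed matrix, then convexity of $F$ gives
$c_1\le\E c_N$ when $t=1$.
\item For every $W$, monotonicity of $F$ gives $c_n\le2\E c_N$ when $t=n$.
\end{itemize}
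These two observations yield the two comparison theorems.

\subsection{Roadmap}

Section~\ref{sec:main} states the theorems and reviews earlier work.
Section~\ref{sec:gauss} records two standard Gaussian facts, which are the only
results we quote, and reduces the theorems to bounds for $\E F$.
Section~\ref{sec:trexp} treats the derivatives of $F$, and
Section~\ref{sec:poisson} proves the Poisson comparison.
Sections~\ref{sec:weights} and~\ref{sec:iid} deduce the theorems.

\subsection{Notation}

We write $\Sym_d$ for the real vector space of self-adjoint $d\times d$ matrices,
with inner product $\langle A,B\rangle:=\Tr[AB]$. The entries may be real or
complex throughout. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or
the operator norm of a matrix. The first and second derivatives of
$w\mapsto F(B+wA)$ at $w=0$ are written $DF(B)[A]$ and $D^2F(B)[A]$. They are,
respectively, a linear form and a quadratic form in $A$.

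\section{Main results and related work}\label{sec:main}

The two statements below are Theorems~2.1 and~2.3 of~\cite{Tro25}. We include
the deterministic shift $\Delta$ that is allowed in Theorems~8.1 and~9.1 of that
paper.

\subsection{Second moments and Gaussians}

For a random matrix $X\in\Sym_d$ and a fixed $M\in\Sym_d$, define
\[
\Mom[X](M):=\E\langle M,X\rangle^2,\qquad
\Varo[X](M):=\Var\langle M,X\rangle .
\]
Inequalities between these quadratic forms are understood pointwise. The
\emph{weak variance} of a Gaussian matrix $Z\in\Sym_d$ is
\[
\sigma_*^2(Z):=\max\nolimits_{\|u\|=1}\Var[u^*Zu].
\]
In both theorems, $\sigma_*(Z)=0$ forces $Y=Z=\Delta$ almost surely. We exclude
this trivial case.

\subsection{Gaussian comparison: Random weights}

\begin{theorem}[Comparison: Weighted sums]\label{thm:weights}
Let $A_1,\dots,A_n\in\Sym_d$ be psd, and let $\Delta\in\Sym_d$. Let
$w_1,\dots,w_n$ be independent nonnegative random variables with
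$\E w_i^2<\infty$, and let $x_i\sim\normal(\E w_i,\E w_i^2)$ be independent. Set
\[
Y:=\Delta+\sum_{i=1}^n w_iA_i,\qquad Z:=\Delta+\sum_{i=1}^n x_iA_i,
\]
so that $\sigma_*^2(Z)=\max_{\|u\|=1}\sum_i\E[w_i^2](u^*A_iu)^2$. Then, for all
$t\ge0$,
\begin{gather*}
\E\lmin(Y)\ge\E\lmin(Z)-\sqrt{2\sigma_*^2(Z)\log d},\\
\Prob\{\lmin(Y)\le\E\lmin(Z)-t\}\le d\,e^{-t^2/(2\sigma_*^2(Z))}.
\end{gather*}
\end{theorem}

\subsection{Gaussian comparison: iid summands}

\begin{theorem}[Comparison: iid sums]\label{thm:iid}
Let $W\in\Sym_d$ be a random psd matrix with $\E\|W\|^2<\infty$, and let
$X\in\Sym_d$ be a Gaussian matrix such that
\begin{equation}\label{eq:match}
\E X=\E W\quad\text{and}\quad\Varo[X]\ge\Mom[W].
\end{equation}
Take iid copies $W_i$ of $W$, iid copies $X_i$ of $X$, and $\Delta\in\Sym_d$. Set
\[
Y:=\Delta+\sum_{i=1}^nW_i,\qquad Z:=\Delta+\sum_{i=1}^nX_i.
\]
Then, for all $t\ge0$,
\begin{gather*}
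\E\lmin(Y)\ge\E\lmin(Z)-\sqrt{2\sigma_*^2(Z)\log(2d)},\\
\Prob\{\lmin(Y)\le\E\lmin(Z)-t\}\le 2d\,e^{-t^2/(2\sigma_*^2(Z))}.
\end{gather*}
\end{theorem}

\subsection{Related work}

\subsubsection{Gaussian comparison for random matrices}

The only earlier proof of these theorems that we know is the one
in~\cite{Tro25}. For Theorem~\ref{thm:weights}, it combines Gaussian
interpolation with a covariance bound, derived from exchangeable pairs and an
association inequality. That bound needs the signs of the derivatives of $F$
through order four, which are taken from Stahl's theorem~\cite{Sta13}.
Theorem~\ref{thm:iid} is then reduced to the weighted case by sampling an
empirical distribution and Poissonizing the multinomial weights. The reduction
is completed by a truncation, two weak convergence lemmas, and a uniform
integrability estimate.

We keep three ideas from~\cite{Tro25}: the comparison of trace exponentials, the
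final use of Gaussian concentration, and the use of the Poisson median to obtain
the factor $2$. Our contribution is to prove the Poisson comparison first,
directly and for an arbitrary law of the summand
(Proposition~\ref{prop:poisson}). This requires only three derivatives, and it
removes both the covariance bound and the approximation scheme.

A later paper of Tropp~\cite{Tro26} uses Lindeberg's replacement method, again
with Stahl's theorem, to treat summands that satisfy a one-sided uniform bound
after centering. Its Gaussian model is different, and it notes that its minimum
eigenvalue bound is incomparable with Theorem~\ref{thm:iid}. We also replace
summands one at a time in Section~\ref{sec:weights}.

\subsubsection{Derivatives of trace functions}

The sign of the third derivative in Lemma~\ref{lem:derivs} is known. It follows
from Stahl's theorem, and Hein\"avaara~\cite[Thm.~1.0.5]{Hei22} gave an
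elementary proof for every trace function whose scalar function has a third
derivative of one sign. The positivity mechanism in Section~\ref{sec:trexp},
including the vectors $v_i$, is his. He works with divided differences of $|x|$,
analyzes the resulting singularities, and approximates. We give a complete proof
for the exponential that avoids these steps by using the classical description
of a B-spline as the projection of a simplex~\cite{CS66}.

\subsubsection{Scalar sums}

Pinelis~\cite{Pin16} proved binomial, Poisson, and normal bounds for the lower
tail of a sum of nonnegative random variables. Comparing two evolutions through
their infinitesimal steps is also a classical device; see Trotter's
proof~\cite{Tro59} of the central limit theorem.

\section{Gaussian random matrices}\label{sec:gauss}

\subsection{Gaussian series}

Let $\gamma=(\gamma_1,\dots,\gamma_r)$ denote a vector of iid real standard
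normal variables. Every Gaussian matrix $X\in\Sym_d$ has a representation, in
distribution, with fixed coefficients $H_j\in\Sym_d$:
\begin{equation}\label{eq:series}
X=\E X+\sum_{j=1}^r\gamma_jH_j,\qquad\text{so that}\qquad
\Varo[X](M)=\sum_{j=1}^r\langle M,H_j\rangle^2 .
\end{equation}

\begin{fact}[Gaussian integration by parts]\label{fact:ibp}
If $h:\R^r\to\R$ is continuously differentiable, and $h$ and $\partial_jh$ grow
at most exponentially, then $\E[\gamma_jh(\gamma)]=\E[\partial_jh(\gamma)]$.
\end{fact}

\begin{fact}[Gaussian concentration {\cite[Thm.~5.5]{BLM13}}]\label{fact:conc}
If $h:\R^r\to\R$ is $L$-Lipschitz for the Euclidean norm, then
$\E e^{\theta(h(\gamma)-\E h(\gamma))}\le e^{\theta^2L^2/2}$ for all $\theta\in\R$.
\end{fact}

\subsection{From the trace exponential to the minimum eigenvalue}

The following step is the same as in~\cite{Tro25}.

\begin{lemma}[Laplace transform bound]\label{lem:laplace}
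Let $Y\in\Sym_d$ be an integrable random matrix, and let $Z\in\Sym_d$ be Gaussian,
with $\mu:=\E\lmin(Z)$ and $\sigma:=\sigma_*(Z)>0$. Suppose that $\kappa\ge1$ and
$\E F(\theta Y)\le\kappa\E F(\theta Z)$ for all $\theta>0$. Then, for all $t\ge0$,
\[
\E\lmin(Y)\ge\mu-\sqrt{2\sigma^2\log(\kappa d)},\qquad
\Prob\{\lmin(Y)\le\mu-t\}\le\kappa d\,e^{-t^2/(2\sigma^2)}.
\]
\end{lemma}

\begin{proof}
Write $Z$ as a series~\eqref{eq:series}. For a unit vector $u$, the quantity
$u^*Zu$ is an affine function of $\gamma$ whose gradient has squared length
$\Var[u^*Zu]\le\sigma^2$. Hence the minimum $\lmin(Z)$ is $\sigma$-Lipschitz in
$\gamma$. Since $e^{-\lmin(B)}\le F(B)\le d\,e^{-\lmin(B)}$,
Fact~\ref{fact:conc} gives
\[
\E e^{-\theta\lmin(Y)}\le\kappa d\,\E e^{-\theta\lmin(Z)}
\le\kappa d\,e^{-\theta\mu+\theta^2\sigma^2/2}.
\]
By Jensen's inequality,
$\E\lmin(Y)\ge\mu-\theta^{-1}\log(\kappa d)-\theta\sigma^2/2$. By Markov's
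inequality, the tail probability is at most
$\kappa d\,e^{-\theta t+\theta^2\sigma^2/2}$. Optimize each bound over $\theta>0$.
\end{proof}

The hypotheses of both theorems are preserved when all the matrices are
multiplied by $\theta>0$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E F(Y)\le\kappa\,\E F(Z),
\end{equation}
with $\kappa=1$ for Theorem~\ref{thm:weights} and $\kappa=2$ for
Theorem~\ref{thm:iid}.

\section{The trace exponential: Three derivatives}\label{sec:trexp}

This section contains all the matrix analysis that we need.

\begin{lemma}[Trace exponential: Derivatives]\label{lem:derivs}
For $A,B\in\Sym_d$, define $f(w):=F(B+wA)$ on $\R$. Then $f''\ge0$, and
\begin{equation}\label{eq:growth}
|f^{(p)}(0)|\le d\,\|A\|^p\,e^{-\lmin(B)}\quad\text{for }p=0,1,2.
\end{equation}
If $A$ is psd, then also $f'\le0$ and $f'''\le0$. In particular, by Taylor's
theorem,
\begin{equation}\label{eq:taylor}
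F(B+A)-F(B)\le DF(B)[A]+\tfrac12D^2F(B)[A]\quad\text{for psd }A.
\end{equation}
\end{lemma}

\begin{proof}
Since $B$ is arbitrary, it is enough to check the signs at $w=0$. The function
$F$ is smooth, so by continuity we may assume that $B$ has distinct eigenvalues
$\lambda_1,\dots,\lambda_d$. Let $a_{ij}$ be the entries of $A$ in an orthonormal
eigenbasis of $B$.

Iterating Duhamel's identity
$e^{-(B+wA)}=e^{-B}-w\int_0^1e^{-\tau B}Ae^{-(1-\tau)(B+wA)}\,d\tau$ gives
\[
e^{-(B+wA)}=e^{-B}-w\int_0^1e^{-\tau B}Ae^{-(1-\tau)B}\,d\tau
+\frac{w^2}{2}\E\big[e^{-\tau_1B}Ae^{-\tau_2B}Ae^{-\tau_3B}\big]+O(w^3),
\]
where $(\tau_1,\tau_2,\tau_3)$ is uniform on the triangle
$\{\tau_1,\tau_2,\tau_3\ge0,\ \tau_1+\tau_2+\tau_3=1\}$. The trace of the linear
term, taken at an arbitrary base point, shows that $f'(w)=-\Tr[Ae^{-(B+wA)}]$.
Insert the expansion into this formula to obtain
\begin{gather*}
f'(0)=-\sum_ia_{ii}e^{-\lambda_i},\qquad
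f''(0)=\sum_{i,j}|a_{ij}|^2\int_0^1e^{-\tau\lambda_i-(1-\tau)\lambda_j}\,d\tau,\\
f'''(0)=-\sum_{i,j,k}a_{ij}a_{jk}a_{ki}\,\E e^{-T_{ijk}},\qquad
T_{ijk}:=\tau_1\lambda_i+\tau_2\lambda_j+\tau_3\lambda_k.
\end{gather*}
The first line proves every claim except the sign of $f'''$.

For that sign, we compute the density of $T_{ijk}$ at a point $s$ that is not an
eigenvalue. Put $r_{ij}:=1/|\lambda_i-\lambda_j|$ if $s$ lies between $\lambda_i$
and $\lambda_j$, and put $r_{ij}:=0$ otherwise. Suppose that $s$ separates
$\lambda_i$ from both $\lambda_j$ and $\lambda_k$. Then the line $\{T_{ijk}=s\}$
cuts off the corner of the triangle at $\tau_1=1$. The corner contains the
fractions $|s-\lambda_i|r_{ij}$ and $|s-\lambda_i|r_{ik}$ of the two adjacent
edges, so its probability is $(s-\lambda_i)^2r_{ij}r_{ik}$. Differentiate in $s$,
and treat the other two corners in the same way. Unless $i=j=k$, we find that
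$T_{ijk}$ has density
\[
p_{ijk}(s)=2\big(|s-\lambda_i|\,r_{ij}r_{ik}+|s-\lambda_j|\,r_{jk}r_{ji}
+|s-\lambda_k|\,r_{ki}r_{kj}\big).
\]
At most one of the three terms is nonzero. When $i=j=k$, this expression vanishes
and $T_{iii}=\lambda_i$.

The product $a_{ij}a_{jk}a_{ki}$ is invariant under cyclic shifts of the indices,
so the three terms contribute equally to the sum over $i,j,k$. Let $v_i(s)$ be the
vector with $k$th entry $r_{ik}a_{ki}$. Then
$\sum_{j,k}r_{ij}r_{ik}\,a_{ij}a_{jk}a_{ki}=v_i(s)^*Av_i(s)$, and therefore
\[
-f'''(0)=\sum_ia_{ii}^3\,e^{-\lambda_i}
+6\sum_i\int_{\R}e^{-s}\,|s-\lambda_i|\;v_i(s)^*Av_i(s)\,ds .
\]
When $A$ is psd, every term on the right is nonnegative.
\end{proof}

\section{Gaussian comparison: Poisson sums}\label{sec:poisson}

We now carry out the comparison of jumps with diffusion.

\begin{proposition}[Poisson sum: Comparison]\label{prop:poisson}
Let $W$ and $X$ be as in Theorem~\ref{thm:iid}. Let $S_k:=W_1+\dots+W_k$ be the
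partial sums of iid copies of $W$, with $S_0:=0$, and let
$G_t:=t\,\E X+\sqrt t\,(X-\E X)$. For all $B\in\Sym_d$ and $t\ge0$,
\[
\sum_{k=0}^\infty\frac{e^{-t}t^k}{k!}\,\E F(B+S_k)\le\E F(B+G_t).
\]
\end{proposition}

\begin{proof}
Write $X$ as a series~\eqref{eq:series}, independent of the $W_i$, and define
\[
LF(M):=DF(M)[\E X]+\tfrac12\sum_{j}D^2F(M)[H_j]\quad\text{for }M\in\Sym_d.
\]
For fixed $M$, the quadratic form $D^2F(M)$ is nonnegative, so it is a sum of
squares $\sum_\ell\langle Q_\ell,\cdot\,\rangle^2$. By~\eqref{eq:match}
and~\eqref{eq:series},
\[
\E D^2F(M)[W]=\sum_\ell\Mom[W](Q_\ell)\le\sum_\ell\Varo[X](Q_\ell)
=\sum_jD^2F(M)[H_j].
\]
Taking the expectation of~\eqref{eq:taylor} with $A=W$ now gives the matrix form
of~\eqref{eq:scalar}:
\begin{equation}\label{eq:generator}
\E F(M+W)-F(M)\le LF(M)\quad\text{for each fixed }M.
\end{equation}

Consider the random matrix $M:=B+S_k+G_t$, and set $u_k(t):=\E F(M)$. Since $S_k$
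is psd, $\lmin(M)\ge-\|B+G_t\|$. By~\eqref{eq:growth}, $F$ and its first two
derivatives at $M$ are therefore bounded by $Ce^{C\|\gamma\|}$, with $C$ nonrandom
and uniform over bounded ranges of $t$. Hence $u_k$ is continuous on $[0,\infty)$,
and for $t>0$ we may differentiate under the expectation and apply
Fact~\ref{fact:ibp} conditionally on $S_k$:
\[
u_k'(t)=\E DF(M)\Big[\E X+\frac1{2\sqrt t}\sum_j\gamma_jH_j\Big]
=\E LF(M)\ge u_{k+1}(t)-u_k(t).
\]
The inequality is~\eqref{eq:generator}, applied to $W_{k+1}$, which is independent
of $M$.

The positive functions $b_k(t):=e^tu_k(t)$ thus satisfy $b_k'\ge b_{k+1}$, and so
\[
b_k(t)\ge b_k(0)+\int_0^tb_{k+1}(s)\,ds.
\]
Start with $k=0$, substitute this inequality into itself repeatedly, and drop the
positive remainder. We obtain $b_0(t)\ge\sum_{k=0}^Kb_k(0)\,t^k/k!$ for every $K$.
Since $b_0(t)=e^t\,\E F(B+G_t)$ and $b_k(0)=\E F(B+S_k)$, the proof is complete.
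\end{proof}

\section{Gaussian comparison: Weighted sums}\label{sec:weights}

For a random multiple of one matrix, convexity removes the Poisson variable at no
cost.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Fix an index $i$ and a matrix $B\in\Sym_d$. The pair $W:=w_iA_i$ and $X:=x_iA_i$
satisfies~\eqref{eq:match}. Put $c_k:=\E F(B+S_k)$. The function
$f(w):=F(B+wA_i)$ is convex, so
\[
f(a+b)-f(a)\ge f(b)-f(0)\quad\text{for }a,b\ge0.
\]
Take $a$ to be the sum of $k$ independent copies of $w_i$, and take $b$ to be one
more copy. Then $c_{k+1}-c_k\ge c_1-c_0$, and hence $c_k\ge c_0+k(c_1-c_0)$.
Average over the $\poisson(1)$ distribution, which has mean one, and apply
Proposition~\ref{prop:poisson} with $t=1$:
\[
\E F(B+w_iA_i)=c_1\le\sum_{k=0}^\infty\frac{e^{-1}}{k!}\,c_k\le\E F(B+x_iA_i).
\]
Take the families $(w_i)$ and $(x_i)$ to be independent. For $i=1,\dots,n$ in turn,
apply the last display conditionally on
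$B=\Delta+\sum_{j<i}x_jA_j+\sum_{j>i}w_jA_j$. The result is~\eqref{eq:goal} with
$\kappa=1$.
\end{proof}

\section{Gaussian comparison: iid sums}\label{sec:iid}

For a general summand, monotonicity removes the Poisson variable at the cost of a
factor $2$.

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
The sequence $c_k:=\E F(\Delta+S_k)$ is positive and nonincreasing, because $F$ is
nonincreasing in psd directions. Moreover, $c_n=\E F(Y)$, and $Z$ has the same
distribution as $\Delta+G_n$. With $N\sim\poisson(n)$,
Proposition~\ref{prop:poisson} gives
\[
\Prob\{N\le n\}\,\E F(Y)\le\E c_N\le\E F(Z).
\]
It remains to check the well-known bound $\Prob\{N\le n\}\ge1/2$. Integration by
parts shows that $\Prob\{N\le n\}=\int_n^\infty g$, where $g(s):=s^ne^{-s}/n!$ is a
probability density on $[0,\infty)$. For $0\le y<1$, we have
$\log\frac{1+y}{1-y}\ge2y$, that is, $g(n+ny)\ge g(n-ny)$. Hence
$\int_n^\infty g\ge\int_0^ng$, as required. This proves~\eqref{eq:goal} with
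$\kappa=2$.
\end{proof}

\subsection{Extension: Summands with different distributions}

The proofs of the main theorems are complete. Tropp~\cite[Conj.~2.4]{Tro25}
conjectures a similar comparison for arbitrary independent psd summands and
mentions weaker variants without stating them. Proposition~\ref{prop:poisson}
quickly gives one such variant, in which the Gaussian fluctuation is enlarged by
the factor $\alpha:=e/(e-1)<1.6$. We do not prove the conjecture itself, which
asks for $\alpha=1$.

\begin{proposition}[Comparison: Independent sums]
Let $W_1,\dots,W_n\in\Sym_d$ be independent random psd matrices with
$\E\|W_i\|^2<\infty$, and let $Y:=\sum_iW_i$. Let $Z$ be Gaussian with $\E Z=\E Y$
and $\Varo[Z]=\alpha^2\sum_i\Mom[W_i]\ne0$. Then the conclusions of
Lemma~\ref{lem:laplace} hold with $\kappa=1$.
\end{proposition}

\begin{proof}
Let $W$ be one of the summands, and let $X$ be Gaussian with $\E X=\E W$ and
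$\Varo[X]=\Mom[W]$. Form the sums $S_k$ from iid copies of $W$, and let
$N\sim\poisson(1)$ be independent of them. Since $\Prob\{N\ge1\}=1/\alpha$ and
$\E N=1$,
\[
\E[\,\alpha S_N+(1-\alpha)\E W\mid S_1\,]=S_1.
\]
Apply Jensen's inequality to the convex function $F$, followed by
Proposition~\ref{prop:poisson} for the pair $\alpha W,\alpha X$ with $t=1$. For
every $B\in\Sym_d$,
\[
\E F(B+W)\le\E F\big(B+(1-\alpha)\E W+\alpha S_N\big)
\le\E F\big(B+\E W+\alpha(X-\E X)\big).
\]
Replace the summands one at a time, as in Section~\ref{sec:weights}, to
reach~\eqref{eq:goal} with $\kappa=1$. Scaling by $\theta$ and
Lemma~\ref{lem:laplace} finish the proof.
\end{proof}

\end{document}
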